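\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\newcommand{\Db}{\mathsf{D}^{\rm b}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Bricks over Borel--Schur algebras]{Bricks and finiteness conditions for Borel--Schur algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's classification of the $\tau$-tilting finite Borel--Schur algebras. A few explicit endomorphisms reduce all the finite cases to Gabriel's theorem, with no enumeration of modules. We also reprove the classification of the silting-discrete and derived-discrete Borel--Schur algebras without using dg algebras.
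\end{abstract}
\maketitle

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $p\geq0$ and $A$ is a finite-dimensional $K$-algebra. One says that $A$ is \emph{$\tau$-tilting finite} when its basic support $\tau$-tilting modules, in the sense of \cite{AIR}, fall into finitely many isomorphism classes. By \cite{DIJ}, this happens exactly when $A$ has finitely many \emph{bricks}, that is, modules with endomorphism ring $K$. Silting-discreteness \cite{Ai} and derived-discreteness \cite{Vo} are stronger conditions of the same kind, imposed on the derived category.

The Borel--Schur algebras $S^+(n,r)$ were introduced by Green \cite{Gr}, and their representation type was found by Erdmann, Santana and Yudin \cite{ESY1,ESY2}. Wang \cite{W1} decided which of them satisfy the three conditions above. The principal result is the following.

\begin{main}[\cite{W1}]\label{main1}
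For $n,r\geq1$, the algebra $S^+(n,r)$ is $\tau$-tilting finite precisely in these cases:
\begin{itemize}
\item $n=1$, or $n\geq3$ and $r=1$;
\item $n=2$ and $p=0$;
\item $n=2$, and $p=2$, $r\leq4$, or $p=3$, $r\leq5$, or $p=5$, $r\leq6$, or $p\geq7$, $r\leq p$.
\end{itemize}
\end{main}

The hard part is the finiteness of $S^+(2,r)$ for $(p,r)=(2,4),(3,5),(5,6)$, since these algebras are representation-infinite. We keep the names $\mathbf C_3,\mathbf C_4,\mathbf C_5$ given to them in \cite{W1}. There, each is viewed as a one-point extension and treated by a refinement of the numerical criterion of \cite{W2}. This requires the $20$, $33$ and $35$ indecomposable modules of three smaller algebras, homomorphisms between them together with their compositions, and the solution of $31$ quadratic minimization problems.

We work with an arbitrary brick instead. An $S^+(2,r)$-module is a graded vector space with commuting nilpotent operators, and one can write down endomorphisms of it as short sums of rank one maps. On a brick, each of them is zero or invertible. This forces enough arrows to vanish that, apart from finitely many exceptions, the brick comes from a Dynkin quiver or from a commutative square with short tails. A pushout turns the latter into a Dynkin quiver too. Besides the basis and presentation of $S^+(n,r)$, the proof of Theorem~\ref{main1} uses only the criterion of \cite{DIJ} and classical facts on Dynkin and Euclidean quivers. In particular, it does not use the representation type of $S^+(n,r)$.

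We also give a new proof of Wang's second classification.

\begin{main}[\cite{W1}]\label{main2}
For $n,r\geq1$, the following are equivalent:
\begin{enumerate}
\item $S^+(n,r)$ is derived-discrete;
\item $S^+(n,r)$ is silting-discrete;
\item $n=1$; or $n\geq3$ and $r=1$; or $n=2$ and $p=0$; or $n=p=2$ and $r\leq2$; or $n=2$, $p\geq3$ and $r<p$.
\end{enumerate}
\end{main}

The proof in \cite{W1} combines the formality of certain dg algebras with Fushimi's classification of silting-discrete graded path algebras \cite{Fu}. Here we tilt the module category twice and exhibit infinitely many bricks in the resulting heart.

Several ingredients are borrowed. The infinite families for $n=2$ live on the tame concealed algebras used in \cite{W1}, one of which goes back to \cite{ESY1}. Lemma~\ref{lem:top} is folklore; compare \cite{Ad}. The pushout in Lemma~\ref{lem:square} is a reflection functor of the kind studied in \cite{APR}, and formula \eqref{eq:trace} is a Higman trace \cite{Hi}. The link between silting-discreteness and hearts is due to \cite{AMY,PSZ}.

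Section~\ref{sec:pre} contains the background and the lemmas on bricks. Section~\ref{sec:tau} proves Theorem~\ref{main1}, first the infinite cases and then the finite ones. Section~\ref{sec:silt} proves Theorem~\ref{main2}.

\section{Preliminaries}\label{sec:pre}

Modules are finite-dimensional, are counted up to isomorphism, and are regarded as representations of bound quivers. Maps are composed from right to left. We write $S_i$ and $P_i$ for the simple and the indecomposable projective module at a vertex $i$.

\subsection{$\tau$-tilting finiteness and bricks}
An algebra with finitely many bricks is called \emph{brick-finite}. We rely on two known theorems.

\begin{theorem}[{\cite[Theorem 4.2]{DIJ}}]\label{thm:DIJ}
An algebra is $\tau$-tilting finite if and only if it is brick-finite.
\end{theorem}

\begin{theorem}[\cite{Ga,DR}]\label{thm:quivers}
A disjoint union of Dynkin quivers has finitely many indecomposable representations. An acyclic Euclidean quiver has infinitely many bricks whose dimension vector is the minimal positive imaginary root $\delta$.
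\end{theorem}

For a representation $M$ and a vertex $i$, let $R_i\subseteq M_i$ be the sum of the images of the arrows ending at $i$. Let $Z_i\subseteq M_i$ be the intersection of the kernels of the arrows starting at $i$.

\begin{lemma}\label{lem:top}
Let $M$ be a brick and $i$ a vertex.
\begin{enumerate}
\item If $M$ is not simple, then $R_i=M_i$ or $Z_i=0$.
\item If an arrow starting at $i$ is nonzero on $M$ but kills $R_i$, then $Z_i=0$.
\item If all paths of length two with middle vertex $i$ vanish on $M$, then all arrows ending at $i$, or all arrows starting at $i$, vanish on $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $R_i\neq M_i$ and $Z_i\neq0$, there is a nonzero composite $M\to S_i\to M$, so $M\cong S_i$. This proves (1), and (2) follows. In (3) we have $R_i\subseteq Z_i$, so a nonzero outgoing arrow gives $R_i=0$ by (2).
\end{proof}

Take a square with paths $s\to x\to t$ and $s\to y\to t$. A \emph{tail of length $i$} at a corner is an arbitrarily oriented line of $i$ further vertices, attached to that corner by an arrow at one end. Attach tails of lengths $i$ and $j$ at $x$ and $y$, and a tail of length $k$ at either $s$ or $t$. We call this quiver, bound only by the commutativity of the square, a \emph{tailed square of type $(i,j,k)$}.

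\begin{lemma}\label{lem:square}
A tailed square of type $(i,j,k)$ is brick-finite if $ijk=0$ and $i+j+k\leq3$. It is brick-infinite if $(i,j,k)=(2,2,0)$.
\end{lemma}
\begin{proof}
Passing to the opposite algebra if necessary, assume that the third tail is at $t$. Let $Q$ be the quiver obtained by replacing the four arrows of the square by $x\to s\leftarrow y$ and $s\to t$. It is a star with centre $s$ and arms of lengths $i+1,j+1,k+1$.

Given a module $M$, replace $M_s$ by the pushout $N_s$ of $M_x\leftarrow M_s\to M_y$. This gives a representation $N$ of $Q$. The construction is an equivalence between the modules with $M_s\to M_x\oplus M_y$ injective and the representations of $Q$ with $N_x\oplus N_y\to N_s$ surjective; its inverse takes the pullback. By Lemma~\ref{lem:top}(1), the former class contains every non-simple brick.

In the first case $Q$ has type $\mathbb D$, $\mathbb E_6$ or $\mathbb E_7$, and we are done. In the second it has type $\widetilde{\mathbb E}_7$, with $\delta_s=4$ and $\delta_t=2$. For a brick $N$ of dimension vector $\delta$, the map $N_s\to N_t$ has a nonzero kernel, so $N_x\oplus N_y\to N_s$ is surjective by Lemma~\ref{lem:top}(1). Hence all these bricks come from the tailed square.
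\end{proof}

\subsection{Silting-discrete and derived-discrete algebras}
This subsection is needed only in Section~\ref{sec:silt}. The algebra $A$ is \emph{silting-discrete} if all intervals in the poset of basic silting objects of $\Kb(\proj A)$ are finite. It is \emph{derived-discrete} if only finitely many indecomposable objects of $\Db(\md A)$ have any prescribed cohomology dimension vectors. By a \emph{heart} we mean the heart of a bounded t-structure on $\Db(\md A)$.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{\cite{Vo}} Path algebras of Dynkin quivers are derived-discrete. So is a gentle algebra whose graph has exactly one cycle, provided that the numbers of clockwise and counterclockwise relations on the cycle differ.
\item \textup{\cite{BPP}, \cite[Appendix A]{AH}} Derived-discrete algebras are silting-discrete.
\item \textup{\cite[Theorem A and Section 2]{PSZ}, \cite{AMY}} If $A$ is silting-discrete, every heart is equivalent to $\md\Gamma$ for a $\tau$-tilting finite algebra $\Gamma$.
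\item \textup{\cite[Proposition I.2.1]{HRS}} If $(\mathcal T,\mathcal F)$ is a torsion pair in a heart, there is a heart containing $\mathcal T$ and $\mathcal F[1]$.
\end{enumerate}
\end{theorem}

\subsection{Borel--Schur algebras}\label{sub:BS}
The algebra $S^+(n,r)$ is the span in $\End_K((K^n)^{\otimes r})$ of the operators $g^{\otimes r}$, with $g$ invertible and upper triangular. Thus $S^+(1,r)=K$, and $S^+(n,1)$ is a path algebra of type $\mathbb A_n$.

Green's basis \cite{Gr} is indexed by the $\mathfrak S_r$-orbits of pairs $\mathbf i,\mathbf j\in\{1,\dots,n\}^r$ with $i_t\leq j_t$ for all $t$. Counting the positions $t$ with $(i_t,j_t)=(a,b)$ identifies these orbits with the upper triangular $n\times n$ matrices of nonnegative integers with total sum $r$. The diagonal matrices give a complete set of orthogonal idempotents $\xi_\lambda$, where $\lambda$ is the diagonal. The matrices with row sums $\lambda$ and column sums $\mu$ give a basis of $\xi_\lambda S^+(n,r)\xi_\mu$.

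For $n=2$ we use the presentation from \cite{ESY1}, recalled in \cite[Section 3]{ESY2}. If $p=0$, then $S^+(2,r)$ is a path algebra of type $\mathbb A_{r+1}$. If $p>0$, an $S^+(2,r)$-module is a graded vector space
\[
M=M_r\oplus\dots\oplus M_1\oplus M_0
\]
with commuting operators $\alpha,\beta,\gamma,\dots$ which lower the degree by $1,p,p^2,\dots$ and whose $p$-th powers are zero. The arrows of the quiver are the restrictions
\[
\alpha_i\colon M_i\to M_{i-1},\qquad \beta_i\colon M_i\to M_{i-p},\qquad\dots
\]
Unlike \cite{W1}, we index an arrow by its source. We put $M_i=0$ for $i\notin[0,r]$.

Two facts are evident from this description. First, $\md S^+(2,r)$ is a full subcategory of $\md S^+(2,r+1)$. Second, the spaces $M_{r-i}^*$ with the transposed operators form a module, the \emph{dual} of $M$, which is a brick if $M$ is.

\subsection{Endomorphisms and vanishing arrows}
Let $p>0$ and let $M$ be an $S^+(2,r)$-module. We regard $\varphi\in M_j^*$ as a linear form on $M$ vanishing in the other degrees, so that $\varphi\alpha\in M_{j+1}^*$ and $\varphi\beta\in M_{j+p}^*$. For $v\in M$, let $v\otimes\varphi$ be the map $m\mapsto\varphi(m)v$.

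Suppose that $v\in M_i$ and $\varphi\in M_j^*$ are both killed by $\alpha^k$ and $\beta^l$, where $i-j=(k-1)+(l-1)p$. Then
\begin{equation}\label{eq:trace}
f=\sum_{a=0}^{k-1}\sum_{b=0}^{l-1}\alpha^a\beta^bv\otimes\varphi\alpha^{k-1-a}\beta^{l-1-b}
\end{equation}
preserves degrees. It commutes with $\alpha$ and $\beta$, because both commutators telescope to zero. We write $f_h$ for its restriction to $M_h$.

In the three lemmas below, \emph{$M$ is a brick and $p\leq r<2p$}. Hence $\alpha$ and $\beta$ are the only operators, and $\beta^2=0$.

\begin{lemma}\label{lem:interval}
Let $k=i-j+1\geq1$, and assume that $M_h\neq0$ for some $h\notin[j,i]$. If $0\neq v\in M_i$ and $0\neq\varphi\in M_j^*$ are both killed by $\alpha^k$ and $\beta$, then both are killed by $\alpha^{k-1}$.
\end{lemma}
\begin{proof}
The endomorphism \eqref{eq:trace} with $l=1$ vanishes on $M_h$, so it is zero. Now $f_j=\alpha^{k-1}v\otimes\varphi$ and $f_i=v\otimes\varphi\alpha^{k-1}$.
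\end{proof}

The next two lemmas produce zero arrows, one from a path which vanishes and the other from a path which does not.

\begin{lemma}\label{lem:zero}
If $\alpha^{2p-r}\colon M_p\to M_{r-p}$ is zero, then $\alpha_i=0$ for some $r-p<i\leq p$.
\end{lemma}
\begin{proof}
Take a shortest subpath of $p\to p-1\to\dots\to r-p$ which vanishes on $M$. Suppose that it has length $k+1\geq2$ and runs from $i+1$ to $j-1$. By minimality, there are $m\in M_{i+1}$ and $\psi\in M_{j-1}^*$ with $\alpha^km\neq0$ and $\psi\alpha\neq0$. Both $v=\alpha m$ and $\varphi=\psi\alpha$ are killed by $\alpha^k$. They are killed by $\beta$ because $i<p$ and $j+p>r$. Since $M_{i+1}\neq0$ and $\alpha^{k-1}v\neq0$, this contradicts Lemma~\ref{lem:interval}.
\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $r>p$, and put $x=r-1$, $y=r-p$ and $w=\alpha^{p-1}\colon M_x\to M_y$. If $w\neq0$ and $\alpha\beta M_x=0$, then $\alpha_r=0$ and $\alpha_y=0$.
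\end{lemma}
\begin{proof}
Fix $m_0\in M_x$ and $\varphi_0\in M_y^*$ with $wm_0\neq0$ and $\varphi_0w\neq0$. We first note:
\begin{enumerate}
\item[(a)] if $v\in M_x$ satisfies $\beta v=0$ and $wv=0$, then $v=0$;
\item[(b)] if $\psi\in M_y^*$ satisfies $\psi\beta=0$ and $\psi w=0$, then $\psi=0$.
\end{enumerate}
Otherwise the pair $(v,\varphi_0\alpha)$, respectively $(\alpha m_0,\psi)$, would contradict Lemma~\ref{lem:interval} with $k=p-1$. Here we use $\varphi_0\alpha\beta\in M_{r+1}^*=0$ and $\beta\alpha m_0=0$.

Next we choose $m\in M_x$ and $\varphi\in M_y^*$. Take $0\neq m\in\ker\beta_x$ if $\beta_x$ is not injective, and $m=m_0$ otherwise. By (a), $wm\neq0$ in both cases. Take $\varphi\neq0$, subject to $\varphi\beta=0$ if $\beta_r$ is not surjective. These choices allow us to define $u\in M_r$ and $\chi\in M_{y-1}^*$ as follows.
\begin{itemize}
\item If $\varphi\beta=0$, put $u=0$. Otherwise $\beta_r$ is surjective, and we choose $u$ with $\beta u=wm$.
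\item If $\beta m=0$, put $\chi=0$. Otherwise $\beta_x$ is injective, and we choose $\chi$ with $\chi\beta=\varphi w$.
\end{itemize}
As $\alpha^p=0$, both $\alpha u$ and $\chi\alpha$ are killed by $\beta$ and $w$. So $\alpha u=0$ and $\chi\alpha=0$, by (a) and (b). Consider the degree-preserving map
\[
f=u\otimes\varphi\beta+\sum_{a=0}^{p-1}\alpha^am\otimes\varphi\alpha^{p-1-a}+\beta m\otimes\chi .
\]
The middle sum commutes with $\alpha$. The outer terms are killed by $\alpha$ on both sides, since $\alpha u$, $\varphi\beta\alpha$, $\alpha\beta m$ and $\chi\alpha$ all vanish. Moreover,
\[
\beta f=\beta u\otimes\varphi\beta+\beta m\otimes\varphi w
=wm\otimes\varphi\beta+\beta m\otimes\chi\beta=f\beta .
\]
Thus $f$ is an endomorphism. It is invertible, because $f_y=wm\otimes\varphi\neq0$. But $f_x\alpha_r=m\otimes\varphi\alpha^p=0$ and $f_{y-1}\alpha_y=\beta m\otimes\chi\alpha=0$.
\end{proof}

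\section{$\tau$-tilting finiteness}\label{sec:tau}

By Theorem~\ref{thm:DIJ}, our task is to decide when $S^+(n,r)$ is brick-finite.

\subsection{$\tau$-tilting infinite cases}

\begin{proposition}\label{prop:n3}
If $n\geq3$ and $r\geq2$, then $A=S^+(n,r)$ is brick-infinite.
\end{proposition}
\begin{proof}
Let $\lambda=(r-1,1,0,\dots,0)$, $\mu=(r-2,1,1,0,\dots,0)$ and $e=\xi_\lambda+\xi_\mu$. Apart from the two idempotents, the basis elements in $eAe$ correspond to the matrices
\[
(r-2)E_{11}+E_{12}+E_{23}\quad\text{and}\quad(r-2)E_{11}+E_{13}+E_{22}.
\]
Both lie in $\xi_\lambda A\xi_\mu$, so $eAe$ is the Kronecker algebra. The functor $-\otimes_{eAe}eA$ is fully faithful, and Theorem~\ref{thm:quivers} applies.
\end{proof}

\begin{proposition}\label{prop:n2}
The algebra $S^+(2,r)$ is brick-infinite for $(p,r)=(2,5)$, $(3,6)$, $(5,7)$, and for $p\geq7$, $r=p+1$.
\end{proposition}
\begin{proof}
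For $p=2$, the arrows $0\leftarrow2\to1\leftarrow5\to3\leftarrow4\to0$ form a quiver of type $\widetilde{\mathbb A}_5$ with no path of length two. Its representations, extended by zero, are therefore modules.

For $p=3,5$, take a representation of a quiver of type $\widetilde{\mathbb D}_4$, given by maps $a_i\colon U_i\to W$ and $b_i\colon W\to V_i$ with $i=1,2$. If $p=3$, put
\begin{gather*}
(M_6,\dots,M_0)=(U_1,U_1,U_2,W,V_1,V_2,V_2),\\
(\alpha_6,\dots,\alpha_1)=(1,0,a_2,b_1,0,1),\qquad(\beta_6,\dots,\beta_3)=(a_1,b_1a_1,b_2a_2,b_2).
\end{gather*}
If $p=5$, put
\begin{gather*}
(M_7,\dots,M_0)=(U_1,W,W,V_1,U_2,W,W,V_2),\\
(\alpha_7,\dots,\alpha_1)=(a_1,1,b_1,0,a_2,1,b_2),\qquad(\beta_7,\beta_6,\beta_5)=(a_1,1,b_2).
\end{gather*}
In both cases $\alpha\beta=\beta\alpha$ and $\alpha^p=\beta^p=0$. The resulting functors are fully faithful, since repeated spaces are joined by identity maps. Theorem~\ref{thm:quivers} now settles $p\leq5$.

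For $p\geq7$, take the square on $p+1,p,1,0$ with the tails $p\to p-1\to p-2$ and $3\to2\to1$. It has type $(2,2,0)$. Its modules, extended by zero, satisfy $\alpha^p=0$ because $\alpha_{p-2}=0$. Apply Lemma~\ref{lem:square}.
\end{proof}

\subsection{$\tau$-tilting finite cases}
We say that a module \emph{lives on} a subquiver if that subquiver contains every vertex and every arrow on which the module is nonzero. All the tailed squares in the rest of this section satisfy the first condition of Lemma~\ref{lem:square}. So only finitely many bricks live on each of them, just as for Dynkin quivers.

\begin{proposition}\label{prop:rp}
For $p>0$, the algebra $S^+(2,p)$ is brick-finite.
\end{proposition}
\begin{proof}
The underlying graph is a cycle with edges $\alpha_1,\dots,\alpha_p,\beta_p$. By Lemma~\ref{lem:zero}, each brick has some $\alpha_i=0$, so it lives on a quiver of type $\mathbb A_{p+1}$.
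\end{proof}

We turn to the three exceptional algebras.

\subsection{The algebra $\mathbf C_3$}
Here $(p,r)=(2,4)$. The arrows are $\alpha_1,\dots,\alpha_4$, $\beta_2,\beta_3,\beta_4$ and $\gamma\colon4\to0$.

\begin{proposition}\label{prop:C3}
The algebra $\mathbf C_3$ is brick-finite.
\end{proposition}
\begin{proof}
Let $M$ be a brick. Suppose first that $\alpha\beta=0$, so that all paths of length two vanish. By Lemma~\ref{lem:top}(3), the nonzero arrows form a quiver on five vertices in which each vertex is a sink or a source. Its degrees are at most three. A cycle in it would consist of two sources with two common successors. This is impossible, as the successors of $4,3,2,1$ are $\{3,2,0\}$, $\{2,1\}$, $\{1,0\}$, $\{0\}$. So $M$ lives on a disjoint union of Dynkin quivers.

Otherwise, replacing $M$ by its dual if necessary, there is $v\in M_4$ with $\alpha\beta v\neq0$. Let $\varphi\in M_1^*$ satisfy $\varphi\alpha\beta=0$, and form \eqref{eq:trace} with $k=l=2$. Then $f_4=0$ and $f_0=0$, so $f$ also commutes with $\gamma$ and is a non-invertible endomorphism. Hence $f_1=\alpha\beta v\otimes\varphi$ is zero, and $\varphi=0$. This shows that $M_1=\alpha\beta M_4$. Consequently,
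\[
\alpha_1=0,\qquad M_2=\beta M_4+\ker\alpha_2,\qquad M_3=\alpha M_4+\ker\beta_3 .
\]
Note that $\alpha_3$ kills $R_3=\alpha M_4$, and that $\beta_2$ kills $R_2=\alpha M_3+\beta M_4$ because $\beta_2\alpha_3=\alpha_1\beta_3$. There are three cases, each involving the square on $4,3,2,1$.
\begin{itemize}
\item If $\beta_2=0$ and $\alpha_3=0$, then $M$ lives on this square with the tail $4\to0$.
\item If $\beta_2\neq0$, then $Z_2=0$ by Lemma~\ref{lem:top}(2). Hence $\alpha_3=0$ and $M_2=\beta M_4\oplus\ker\alpha_2$. Move the second summand to a new vertex $2'$. This gives a module over the square with the tail $4\to0\leftarrow2'$.
\item If $\beta_2=0$ and $\alpha_3\neq0$, then likewise $Z_3=0$ and $M_3=\alpha M_4\oplus\ker\beta_3$. Move the second summand to a new vertex $3'$. This gives a module over the square with the tails $3'\to2$ and $4\to0$.
\end{itemize}
In the last two cases the new module determines $M$. It is a brick, since its endomorphisms are endomorphisms of $M$. So each case contributes finitely many bricks.
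\end{proof}

\subsection{The algebra $\mathbf C_4$}
Here $(p,r)=(3,5)$. The quiver consists of the arrow $\alpha_3\colon3\to2$ and two commutative squares, with $\alpha$ horizontal and $\beta$ vertical:
\[
\begin{array}{ccccc}
5&\longrightarrow&4&\longrightarrow&3\\
\downarrow&&\downarrow&&\downarrow\\
2&\longrightarrow&1&\longrightarrow&0
\end{array}
\]

\begin{proposition}\label{prop:C4}
The algebra $\mathbf C_4$ is brick-finite.
\end{proposition}
\begin{proof}
Let $M$ be a brick. If $\alpha\beta M_5$ and $\alpha\beta M_4$ are both nonzero, choose $v\in M_5$ and $\varphi\in M_0^*$ with $\alpha v\neq0$ and $\varphi\alpha\beta\neq0$. The endomorphism \eqref{eq:trace} with $(k,l)=(3,2)$ has $f_4=\alpha v\otimes\varphi\alpha\beta\neq0$. So it is invertible, and $v$ generates $M$. Thus $M$ is a quotient of $P_5$. There are finitely many such quotients, as $P_5$ is one-dimensional in each degree.

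Duality exchanges the two squares, so we may now assume that $\alpha\beta M_4=0$. If $\alpha^2M_4\neq0$, Lemma~\ref{lem:nonzero} gives $\alpha_5=\alpha_2=0$. Then $M$ lives on the right square with the tail $3\to2\leftarrow5$.

If $\alpha^2M_4=0$, then Lemma~\ref{lem:top}(3) at the vertex $3$ gives $\alpha_3=\beta_3=0$ or $\alpha_4=0$. The module $M$ lives on the left square
\begin{itemize}
\item with the tails $4\to3$ and $1\to0$, if $\alpha_3=\beta_3=0$;
\item with the tail $1\to0\leftarrow3$, if $\alpha_4=\alpha_3=0$;
\item with the tail $2\leftarrow3\to0$, if $\alpha_4=\alpha_1=0$.
\end{itemize}
There remains the case $\alpha_4=0$, $\alpha_3\neq0$, $\alpha_1\neq0$. Choose $0\neq v\in\alpha M_3$. If some $\psi\in M_0^*$ had $\psi\alpha^2\neq0$, the pair $(v,\psi\alpha)$ would contradict Lemma~\ref{lem:interval} with $k=2$. So $\alpha^2M_2=0$, and Lemma~\ref{lem:top}(3) at the vertex $1$ gives $\alpha_2=\beta_4=0$. Now $M$ lives on the Dynkin quiver $4\leftarrow5\to2\leftarrow3\to0\leftarrow1$.
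\end{proof}

\subsection{The algebra $\mathbf C_5$}
Here $(p,r)=(5,6)$. The quiver consists of the commutative square on $6,5,1,0$ and the path $5\to4\to3\to2\to1$.

\begin{proposition}\label{prop:C5}
The algebra $\mathbf C_5$ is brick-finite.
\end{proposition}
\begin{proof}
Let $M$ be a brick; note that $\alpha\beta M_5\subseteq M_{-1}=0$. If $\alpha^4M_5\neq0$, then $\alpha_6=\alpha_1=0$ by Lemma~\ref{lem:nonzero}, and $M$ lives on a quiver of type $\mathbb A_7$. If $\alpha^4M_5=0$, then $\alpha_i=0$ for some $2\leq i\leq5$ by Lemma~\ref{lem:zero}, and $M$ lives on a tailed square of type $(5-i,i-2,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $n=1$, or $r=1$, or $n=2$ and $p=0$, then $S^+(n,r)$ is a path algebra of type $\mathbb A$. Proposition~\ref{prop:n3} covers the other cases with $n\geq3$. For $n=2$ and $p>0$, Propositions~\ref{prop:rp}--\ref{prop:C5} give brick-finiteness at the stated bound on $r$, and Proposition~\ref{prop:n2} gives brick-infiniteness at the next value. The full inclusions $\md S^+(2,r)\subseteq\md S^+(2,r+1)$ and Theorem~\ref{thm:DIJ} finish the proof.
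\end{proof}

\section{Derived-discreteness and silting-discreteness}\label{sec:silt}

Call two bricks \emph{orthogonal} if there is no nonzero morphism between them in either direction. We use the following standard observation in a heart. Let $U,V_1,\dots,V_t$ be pairwise orthogonal bricks, and let
\begin{equation}\label{eq:ext}
0\to U\to E\to V_1\oplus\dots\oplus V_t\to0
\end{equation}
be an extension whose class has nonzero components in all the spaces $\Ext^1(V_i,U)$. An endomorphism of $E$ preserves $U$ and is determined by the scalars it induces on $U,V_1,\dots,V_t$. These scalars agree because the components are nonzero, so $E$ is a brick. In the same way, for $t=1$, two such extensions have isomorphic middle terms only if their classes are proportional.

\begin{lemma}\label{lem:tilt}
Let $B$ and $L$ be bricks over $A$. Let $H=B$, or let $H=B\oplus D$ with $D$ a brick orthogonal to $B$. Suppose that
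\begin{enumerate}
\item $\Hom(H,L)=\Ext^1(H,L)=\Ext^1(B,H)=0$;
\item $\Ext^2(X,L)\cong K$ for each indecomposable summand $X$ of $H$;
\item $\Ext^4(B,L)=0$ and $\dim\Ext^2(B,H)+\dim\Ext^3(B,L)\geq2$.
\end{enumerate}
Then $A$ is not silting-discrete.
\end{lemma}
\begin{proof}
Suppose that it is. By Theorems~\ref{thm:known}(3) and \ref{thm:DIJ}, each heart is a module category with finitely many bricks. If $X,X'$ lie in a heart and $\Hom(X,X')=0$, then some heart contains $X$ and $X'[1]$: apply Theorem~\ref{thm:known}(4) to the torsion pair generated by $X$.

In particular, some heart contains $H$ and $L[1]$, and these are orthogonal by (1). By (2), that heart contains an extension $0\to L[1]\to Y\to H\to0$ as in \eqref{eq:ext}. So $Y$ is a brick. Apply $\Hom(B,-)$ to the corresponding triangle. The connecting map $\Hom(B,H)\to\Ext^2(B,L)$ is bijective. Hence $\Hom(B,Y)=\Hom(B,Y[1])=0$, and there is an exact sequence
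\[
0\to\Ext^3(B,L)\to\Hom(B,Y[2])\to\Ext^2(B,H)\to0 .
\]
It follows that a second heart contains $B$ and $Y[1]$ as orthogonal bricks, with $\dim\Ext^1(B,Y[1])\geq2$. Their non-split extensions give infinitely many bricks, a contradiction.
\end{proof}

\begin{proposition}\label{prop:notsd}
If $p>0$ and $r\geq\max(p,3)$, then $S^+(2,r)$ is not silting-discrete.
\end{proposition}
\begin{proof}
We specify a module by a subquiver of type $\mathbb A$, placing $K$ at its vertices, the identity on its arrows, and zero elsewhere. Such a module is a brick. Recall that $P_i$ has as a basis the nonzero monomials in $\alpha,\beta,\dots$ which lower the degree by at most $i$.

Let $p\geq3$. Take
\[
B=(p\to0),\qquad L=(p-1\leftarrow p\to0),\qquad D=(p-1\leftarrow p\to0\leftarrow1).
\]
The complex
\[
0\to P_0\xrightarrow{\alpha^{p-k}}P_{p-k}\xrightarrow{\alpha^k}P_p
\]
resolves $B$ for $k=1$ and $L$ for $k=2$. So $\Ext^*(B,N)$ and $\Ext^*(L,N)$ are the cohomology of $N_p\to N_{p-k}\to N_0$. We read off that $\Ext^*(B,B)$ and $\Ext^*(L,L)$ are $K$ in degrees $0$ and $2$, that $\Ext^*(B,L)$ and $\Ext^*(B,D)$ are $K$ in degree $2$, and that they vanish otherwise.

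The resolution $0\to P_0\to P_1$ of $S_1$ shows that $\Ext^*(S_1,L)$ is $K$, concentrated in degree $1$. The non-split sequence $0\to L\to D\to S_1\to0$ then shows that $\Ext^*(D,L)$ is $K$, concentrated in degree $2$. Finally, a morphism $D\to B$ vanishes at $0$ because $B_1=0$, and hence also at $p$. So Lemma~\ref{lem:tilt} applies with $H=B\oplus D$.

Let $p=2$. Take $H=B=(3\to1\leftarrow2\to0)$ and $L=S_0$. A projective resolution of $B$ is
\[
0\to P_0\xrightarrow{\binom{\alpha}{0}}P_1\oplus P_0
\xrightarrow{\left(\begin{smallmatrix}\alpha&\beta\\0&\alpha\end{smallmatrix}\right)}P_2\oplus P_1
\xrightarrow{\left(\begin{smallmatrix}\alpha&\beta\\0&\alpha\end{smallmatrix}\right)}P_3\oplus P_2 .
\]
Thus $\Ext^*(B,L)$ is $K$ in degrees $2$ and $3$ and vanishes otherwise. Applying $\Hom(-,B)$ gives a complex $K^2\to K^2\to K^2\to K$ with maps $(x,y)\mapsto(0,x+y)$, $(x,y)\mapsto(x,x)$ and $0$. Hence $\Ext^1(B,B)=0$ and $\Ext^2(B,B)\cong K$, and Lemma~\ref{lem:tilt} applies again.
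\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The algebras in (3) are path algebras of type $\mathbb A$, except for $S^+(2,2)$ with $p=2$. That algebra is gentle, its graph is a triangle, and it has exactly one relation. So (3)$\Rightarrow$(1)$\Rightarrow$(2) by Theorem~\ref{thm:known}(1),(2).

If (3) fails, then either $n\geq3$ and $r\geq2$, or $n=2$, $p>0$ and $r\geq\max(p,3)$. In the first case the standard heart has infinitely many bricks by Proposition~\ref{prop:n3}, so (2) fails by Theorems~\ref{thm:known}(3) and \ref{thm:DIJ}. In the second case (2) fails by Proposition~\ref{prop:notsd}.
\end{proof}

\end{document}
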